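\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ee}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{On the natural connections and curvatures of double field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
\begin{minipage}{12cm} A{\footnotesize BSTRACT. We study the connections, curvatures and actions of a double field that are covariant under both $O(m,m)$ and the gauge transformations. We prove that every such polynomial tensor, with any positive number of derivatives, vanishes on the solutions of the field equations if its formula is valid in all dimensions. Hence no dimension-independent invariant action modifies these solutions. We then show that the statement fails in each fixed dimension $m\geq4$: a Wronskian gives an invariant polynomial $\Theta$ that is non zero on some Ricci-flat metrics. After multiplication by a power of $\Theta$, the Riemann tensor and the coefficients of a canonical torsion-free connection are given by $O(m,m)$-covariant polynomials. For $m\geq3$, no covariant connection is regular at a flat field.}
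\end{minipage}
\end{center}
\vspace*{5mm}

\section{Introduction}
A double field consists of a generalized metric and a dilaton on a manifold of dimension $2m$. Its theory has two kinds of symmetry, the duality group $O(m,m)$ and the gauge transformations \cite{HHZ}. Vaisman \cite{V} described this geometry by means of flat para-K\"ahler manifolds, and attached to each field two canonical connections, their curvatures and two actions. His construction uses the Lagrangian foliations of the manifold, which are not preserved by $O(m,m)$.

Our purpose is to find what can be constructed canonically when both symmetries are required. The standard examples are the generalized Ricci tensor and scalar curvature, whose vanishing gives the field equations. Hohm and Zwiebach \cite{HZ1,HZ2} showed that the usual conditions do not determine a connection, that the generalized Riemann tensor does not contain the ordinary one, and that no covariant expression with four derivatives gives the square of the Riemann tensor. Hronek and Wulff \cite{HW} analyzed actions with up to eight derivatives (see also \cite{HKW}). To our knowledge, the question has remained open for an arbitrary number of derivatives.

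We first prove that, for $m\geq3$, no connection with both symmetries is regular at a flat field (Proposition \ref{noconn}). Then we prove that a covariant polynomial tensor with $r$ indices and $N\geq1$ derivatives vanishes on all the solutions if $m\geq 2N+r+2$, and on all the Ricci-flat metrics if $m\geq N+r+2$ (Theorem \ref{main}). It follows that a formula which is covariant in every dimension vanishes on every solution, and that no dimension-independent invariant action can correct the solutions.

One would expect the restriction on $m$ to be unnecessary. We disprove this for every $m\geq4$, by constructing a covariant polynomial scalar $\Theta$ that does not vanish on Ricci-flat metrics (Theorem \ref{exotic}). Where $\Theta\neq0$, we obtain a torsion-free, double-metric connection which is compatible with the dilaton and has both symmetries (Theorem \ref{conn}).

The gauge transformations are always the undeformed ones, as in \cite{HHZ,V}. The string corrections of \cite{MN,GHS} deform them, and so do the actions allowed in \cite{HW}; we do not classify such deformations. Several of our tools come from elsewhere. The Killing fields of Section 3 are a complex form of the isometries of non-Riemannian backgrounds found in \cite{BOP}, and the series of Section 4 are those of \cite{BG,RS}. Graphs are used for natural operators in \cite{Ma}, and Wronskians are used to produce jet differentials in \cite{Br}.

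\section{Fields and natural tensors}
All our questions are local. We take the double manifold to be $V=\mathbb{R}^{2m}$, with coordinates $(x^i,\tilde x_i)$ and the neutral metric $\gamma$ for which $\gamma(\partial/\partial x^i,\partial/\partial\tilde x_j)=\delta_i^j$. We identify $V^*$ with $V$ by $\gamma$, and put
$$K={\rm span}\{dx^i\}={\rm span}\{\partial/\partial\tilde x_i\}.$$
This is the maximal isotropic subspace $\tilde L$ of \cite{V}. A tensor field is {\it strongly foliated} if its components depend only on the $x^i$. The flat connection of $V$ is denoted by $\nabla^0$ or by $\partial$.

A {\it field} is a triple $(g,B,\phi)$ formed by a metric of a fixed signature, a $2$-form and a function, in the variables $x^i$. Thus the level matching constraint is assumed throughout. The field is equivalent to the pair $(\HH,\psi)$, where $\HH$ is the generalized metric \cite[Section 4]{V} and $\psi=\phi-\frac14\log|\det g|$ is the dilaton denoted by $d$ in \cite{HHZ}. We have
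$$\HH(X,Y)=\gamma(\Phi X,Y),\quad \Phi^2=Id,\quad \HH(dx^i,dx^j)=g^{ij},$$
and the $\pm1$-eigenbundles $S_\pm$ of $\Phi$ have rank $m$.

The generalized Lie derivative $\LL_\xi$ is the derivation of the tensor algebra given by $\LL_\xi f=\xi(f)$ and $\LL_\xi Y=\xi\bigstar Y$, where
$$\gamma(\xi\bigstar Y,Z)=\gamma(\partial_\xi Y-\partial_Y\xi,Z)+\gamma(\partial_Z\xi,Y).$$
A strongly foliated vector field $\xi$ defines the {\it gauge transformation}
$$\delta_\xi\HH=\LL_\xi\HH,\qquad \delta_\xi\psi=\xi(\psi)-\tfrac12{\rm div}\,\xi.$$
On $(g,B,\phi)$, this is an infinitesimal change of the coordinates $x^i$ together with the addition of an exact form to $B$.

\begin{defin}{\rm A {\it contraction formula} of rank $r$ and weight $N$ is a linear combination, with constant coefficients, of $\gamma$-contractions of tensor products of $\gamma$, $\HH$ and the partial derivatives of positive order of $\HH$ and $\psi$, in which every term has $r$ free indices and $N$ derivatives. It is a {\it natural tensor} in dimension $m$ if $\delta_\xi T=\LL_\xi T$ for all fields and all strongly foliated $\xi$. It is {\it universal} if it is natural in every dimension.}\end{defin}

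By Weyl's first fundamental theorem, the contraction formulas span the $O(m,m)$-equivariant polynomials in $\HH$ and the derivatives of $\HH,\psi$. Gauge transformations respect the weight, so it is no restriction to consider one weight at a time.

\begin{example}{\rm The generalized scalar curvature $\mathcal R$ and Ricci tensor $\mathcal R_{MN}$ are universal tensors of weight $2$ \cite[Section 4]{HHZ}. Their vanishing is the Euler--Lagrange equation of the gauge invariant action
\begin{equation}\label{action}\begin{array}{r}
\mathcal A=\int \ee^{-2\psi}\big(\frac18\HH^{MN}\partial_M\HH^{KL}\partial_N\HH_{KL}-\frac12\HH^{MN}\partial_N\HH^{KL}\partial_L\HH_{MK}\vspace*{2mm}\\
-2\partial_M\psi\,\partial_N\HH^{MN}+4\HH^{MN}\partial_M\psi\,\partial_N\psi\big).
\end{array}\end{equation}
A field that satisfies this equation is called a {\it solution}. A Ricci-flat metric, with $B=0$ and $\phi$ constant, is a solution.}\end{example}

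We shall also need {\it complex fields}. These are formal power series $(\HH,\psi)$ at $0\in V_\CC$, with $\Phi^2=Id$ and ${\rm tr}\,\Phi=0$, that depend only on the functions $\gamma(k,x)$, where $k$ ranges over some maximal isotropic subspace $K'\subset V_\CC$. The parameter $\xi$ must depend on the same functions. The coefficients may belong to a finite dimensional commutative $\CC$-algebra. Notice that $\HH$ may be degenerate on $K'$.

\begin{lemma}\label{ext} An identity between contraction formulas in $\HH,\psi,\xi$ that holds for all fields also holds for complex fields.\end{lemma}
\begin{proof} The group $O(V_\CC)$ is transitive on the maximal isotropic subspaces, so we may assume that $K'=K_\CC$. The possible values of $\Phi$ form the smooth irreducible variety $O(2m,\CC)/(O(m,\CC)\times O(m,\CC))$. Hence the jets of $(\HH,\psi,\xi)$ of a given order form a smooth irreducible variety as well. The jets that come from real fields form a non empty open set of its real points, and are therefore Zariski dense. Thus the identity holds on the variety, and also on its points with values in an algebra.\end{proof}

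\noindent{\bf Notation.} Fix a constant field $(\Phi_0,\psi=0)$, and let $V_\CC=V_+\oplus V_-$ be the eigenspace decomposition of $\Phi_0$. We write $k=k_++k_-$, and denote by a dot the product $\pm\gamma$ on $V_\pm$. If $\gamma(k,k)=0$, we put $s(k)=k_+\cdot k_+=k_-\cdot k_-$. The function $\exp\gamma(k,x)$ is denoted by $\ee^k$.\vspace*{2mm}

For constant vectors $k,\lambda$, the definition of $\bigstar$ gives
\begin{equation}\label{Lexp}
\LL_{\lambda\ee^k}Y=\ee^k(\partial_\lambda Y+\Lambda_{k,\lambda}Y),\qquad \Lambda_{k,\lambda}Y=\gamma(\lambda,Y)k-\gamma(k,Y)\lambda.
\end{equation}
A field near $\Phi_0$ has the form $\Phi=\Phi_0(1-\hat h^2)^{1/2}+\hat h$, where $\hat h$ is the endomorphism defined by $2(h+{}^th)$, with $h\in V_+\otimes V_-$. We use $u=(h,\psi)$ as coordinates. By (\ref{Lexp}), the gauge variation of $u=0$ along $\xi=\lambda\ee^k$ is
\begin{equation}\label{lingauge}
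\delta^0_\xi=\big(\lambda_+\otimes k_--k_+\otimes\lambda_-,\ -\tfrac12\gamma(k,\lambda)\big)\ee^k.
\end{equation}

We write the field equation as $E(u)=0$, where
$$E=\big(\tfrac14\,\delta\mathcal A/\delta h,\ -\tfrac18\,\delta\mathcal A/\delta\psi\big)=E^0+Q,$$
$E^0$ is linear, and $Q$ is a series of contractions of degree at least two in $u$. Every term contains two derivatives. The quadratic part of (\ref{action}) shows that $E^0$ sends $(h,\psi)\ee^k$, for constant $h,\psi$ and $s=s(k)$, to $\ee^k$ times
\begin{equation}\label{lin}
\big(sh-f_+\otimes k_--k_+\otimes f_-,\ k_+\cdot f_++s\psi\big),
\end{equation}
where $f_+=h\cdot k_-+\psi k_+$ and $f_-=k_+\cdot h+\psi k_-$.

Finally, the gauge invariance of $\mathcal A$ gives the Bianchi identity. It says that $E(u)$ is annihilated by a first order linear operator whose coefficients depend on $u$. At $u=0$, this operator is the adjoint of (\ref{lingauge}), and it annihilates $(S,S_0)\ee^k$ iff
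\begin{equation}\label{bianchi}
S\cdot k_-+S_0k_+=0,\qquad k_+\cdot S+S_0k_-=0.
\end{equation}
By Lemma \ref{ext}, the Bianchi identity holds for complex fields, and gauge transformations send complex solutions to solutions.

\section{Chiral Killing fields and connections}
\begin{defin}{\rm A {\it chiral Killing field} is a vector field $\xi=\lambda\ee^q$, where $q,\lambda\in V_+$ and $q\cdot q=q\cdot\lambda=0$.}\end{defin}
For such a field, ${\rm div}\,\xi=0$ and $\Lambda_{q,\lambda}$ commutes with $\Phi_0$. Therefore the gauge transformation is linear in $u$:
\begin{equation}\label{chiral}
\delta_\xi h=\ee^q\big(\partial_\lambda h+(\Lambda_{q,\lambda}\otimes Id)h\big),\qquad\delta_\xi\psi=\ee^q\partial_\lambda\psi.
\end{equation}
In particular, it fixes the constant field, although its second derivatives need not vanish. This has an immediate consequence for connections.

A rule that assigns a connection $\nabla=\nabla^0+\Gamma$ to each field is {\it gauge covariant} if, for strongly foliated $\xi,X,Y$,
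\begin{equation}\label{covconn}
(\delta_\xi\Gamma)(X,Y)=\xi\bigstar\nabla_XY-\nabla_{\xi\bigstar X}Y-\nabla_X(\xi\bigstar Y).
\end{equation}

\begin{prop}\label{noconn} Let $m\geq3$, and let $\Gamma$ be an $O(m,m)$-equivariant function of a finite jet of $(\HH,\psi)$ on $V$, which is defined near the jet of a constant field and is differentiable there. Then $\nabla^0+\Gamma$ is not gauge covariant.\end{prop}
\begin{proof} Equivariance under $-Id$ shows that $\Gamma=0$ at the constant field. Let $\Gamma'$ be the differential of $\Gamma$ there. If (\ref{covconn}) holds, then, for $k\in K$ and constant $\lambda,X,Y$, we have at the origin
\begin{equation}\label{Gprime}
\Gamma'(\delta^0_{\lambda\ee^k})(X,Y)=-\gamma(k,X)\Lambda_{k,\lambda}Y.
\end{equation}
The stabilizer of $\Phi_0$ is $O(S_+)\times O(S_-)$, and $K$ is the graph of an isometry for the dot products. By Witt's theorem and equivariance, (\ref{Gprime}) holds for every real null vector $k$ with $s(k)\neq0$. Both sides are polynomial in $k,\lambda$, so it holds for every complex null vector $k$ and every complex $\lambda$. Since $m\geq3$, there is a chiral Killing field $\lambda\ee^q$ with $q,\lambda$ linearly independent. For $k=q$, the left hand side of (\ref{Gprime}) vanishes, and the right hand side does not.\end{proof}

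\begin{rem}{\rm No condition on the torsion or on the preservation of the metrics was used. The proposition fails for $m=2$. Indeed, the undetermined part of the connection of \cite[Section 2.3]{HZ1} consists of trace-free elements of $S_\pm\otimes\wedge^2S_\pm$, and these vanish in rank two.}\end{rem}

\section{Superpositions of waves}
A {\it wave} with momentum $k$ is a pair $w=(\eps\otimes\bar\eps\,\ee^k,0)$, where $\eps\in V_+$, $\bar\eps\in V_-$ and
$$k_+\cdot k_+=k_-\cdot k_-=\eps\cdot k_+=\bar\eps\cdot k_-=0.$$
By (\ref{lin}), $E^0w=0$. A system of waves $w_1,\dots,w_n$ is {\it admissible} if the momenta $k_i$ span a $\gamma$-isotropic subspace and $s(\sum_{i\in I}k_i)\neq0$ whenever $|I|\geq2$.

Take an admissible system and a vector $q\in V_+$ such that $q\cdot q=\gamma(q,k_i)=0$. Consider the algebra
$$A=\CC[\tau_1,\dots,\tau_n,\sigma]/(\tau_1^2,\dots,\tau_n^2,\sigma^2).$$
We give $\tau_i$ the momentum $k_i$ and $\sigma$ the momentum $q$, and denote by $k_\mu$ the total momentum of a monomial $\mu$. A {\it superposition} is a complex field
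$$u=\sum_\mu\mu\,u_\mu\ee^{k_\mu},$$
where the $u_\mu$ are constant and $\mu$ ranges over the monomials that contain some $\tau_i$. The terms with $\mu=\tau_i$ or $\mu=\sigma\tau_i$ are its {\it initial terms}. For all the other terms, $s(k_\mu)\neq0$, since the addition of $q$ does not change $s$.

\begin{lemma}\label{super} If the initial terms are annihilated by $E^0$, the recursion
\begin{equation}\label{rec} u_\mu=-Q(u)_\mu/s(k_\mu)\end{equation}
extends them to a solution. Any two superpositions that are solutions and have the same initial terms are related by finitely many transformations $u\mapsto u+\delta_\xi u$, where $\xi=\mu\lambda\ee^{k_\mu}$ and $\mu$ contains some $\tau_i$.\end{lemma}
\begin{proof} The coefficient $Q(u)_\mu$ involves only the proper divisors of $\mu$, and it vanishes if $\mu=\tau_i$ or $\sigma\tau_i$. Let $\mu$ be any other monomial, and suppose that $E(u)_\nu=0$ for its proper divisors $\nu$. If we provisionally take $u_\mu=0$, the $\mu$-coefficient of the Bianchi identity says that $Q(u)_\mu$ satisfies (\ref{bianchi}). Then (\ref{rec}) gives $f_\pm=0$ in (\ref{lin}), whence $E(u)_\mu=0$.

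For the second assertion, let $\mu$ be a monomial of least degree at which the two solutions differ. The difference $(h,\psi)$ of the coefficients is annihilated by (\ref{lin}), and $s\neq0$. By the first component, $h$ is the first component of (\ref{lingauge}) for $\lambda=(f_+-f_-)/s$. If we subtract this gauge variation, then $h=0$, and the second component gives $2s\psi=0$. Thus $\xi=\mu\lambda\ee^{k_\mu}$ removes the difference at $\mu$. It changes only the coefficients of the multiples of $\mu$, so we may repeat the procedure.\end{proof}

Let $T$ be a natural tensor of rank $r$ and positive weight, and fix arguments $z_1,\dots,z_r$, each of which lies in $V_+$ or in $V_-$. Let $u$ be the solution (\ref{rec}) with the initial terms $\tau_iw_i$. We denote by $F_n(w_1,\dots,w_n)$ the coefficient of $\tau_1\cdots\tau_n$ in $T(u)(z_1,\dots,z_r)$ at $x=0$. Since $T$ vanishes on constant fields, $F_0=0$. We shall prove that $F_n=0$ by means of the following combinatorial lemma.

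Let $\mathcal I=\mathcal W\sqcup\mathcal Z$ be a finite set, with $\mathcal W\neq\emptyset$. Consider variables $a_{ij}$ $(i\in\mathcal I,\ j\in\mathcal W,\ i\neq j)$ and $b_{ij}=b_{ji}$ $(i,j\in\mathcal I,\ i\neq j)$. A polynomial is called {\it multilinear} if, in each of its monomials, every $i\in\mathcal I$ occurs exactly once as the first index of an $a$ or as an index of a $b$. Put $D_{ij}=\partial/\partial a_{ij}$ and $C_{ij}=\partial/\partial b_{ij}$, with the convention that these operators are zero if the corresponding variable does not exist.

\begin{lemma}\label{graphs} A multilinear polynomial $F$, with coefficients in a complex vector space, is zero if it satisfies
\begin{align}
&D_{ji}D_{li}F=D_{lj}D_{ji}F+D_{jl}D_{li}F&&(j\neq l),\label{N1}\\
&(D_{li}-D_{lj})C_{ij}F+(D_{ji}-D_{jl})C_{il}F=0&&(i,j,l\ {\rm distinct}),\label{N2}\\
&\textstyle\sum_{j\neq i}a_{ji}C_{ij}F=0&&(i\in\mathcal W).\label{G}
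\end{align}\end{lemma}
\begin{proof} Represent a monomial by a graph on $\mathcal I$, with an arrow $i\to j$ for $a_{ij}$ and an unoriented {\it bond} for $b_{ij}$, and denote its coefficient in $F$ by $c$. Each vertex has either one outgoing arrow or one bond, and no arrow ends in $\mathcal Z$. For distinct $i,j,l$, relation (\ref{N1}) says that
\begin{equation}\label{slide}
c(l\to j\to i)=c(l\to i,\ j\to i)-c(j\to l\to i),
\end{equation}
the rest of the graph being the same in the three terms.

First, $c=0$ if the graph contains a cycle of arrows. For length two, this is (\ref{N1}) with $l=i$. If a longer cycle contains $l\to j\to i$, both graphs on the right hand side of (\ref{slide}) contain a shorter cycle, and we use induction.

Each component of a remaining graph is a tree with one bond, towards which all its arrows point. Choose a component that meets $\mathcal W$, keep the other components fixed, and let $t$ be its underlying unoriented tree. The vertices of $t$ in $\mathcal Z$ are leaves. For an edge $e$ of $t$, let $c(e)$ be the coefficient of the graph in which $e$ is the bond and the other edges point towards $e$. In (\ref{G}), take the coefficient of the monomial in which all the edges of $t$ point towards $i$. This gives
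\begin{equation}\label{flow}
\sum_{e\ni i}c(e)=0\qquad(i\in t\cap\mathcal W).
\end{equation}

Suppose that $t$ has two distinct vertices $z,z'\in\mathcal Z$, and let $e$ be the edge from $z'$ to its neighbour $j$. Then $j\in\mathcal W$, and in the graph with the bond $e$ there is a chain $z\to j_1\to\dots\to j$. For $l=z$, the last term of (\ref{slide}) is absent. Hence we may move the head of the arrow of $z$ along the chain, up to $j$, without changing the coefficient. But (\ref{N2}), with $i=z'$ and $l=z$, says that $D_{zj}C_{z'j}F=0$. Thus $c(e)=0$.

Consequently, in all cases, we can choose a root of $t$ such that $c(e)=0$ for the edge at each vertex of $\mathcal Z$ other than the root. Proceeding from the leaves to the root and using (\ref{flow}), we get $c(e)=0$ for every edge.\end{proof}

\begin{prop}\label{ff} If $m\geq2n+r+2$, then $F_n=0$ for all admissible systems of waves and all arguments $z_1,\dots,z_r$.\end{prop}
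\begin{proof} We use induction on $n\geq1$. Consider a solution (\ref{rec}) whose initial terms are $\tau_iw_i$ and $\sigma\tau_iw_i'$, where $w_i'$ is a wave of momentum $k_i+q$. The recursion is multilinear in the initial terms. Hence, by the induction hypothesis, $T(u)$ is a multiple of $\tau_1\cdots\tau_n$, and its value at the origin is
\begin{equation}\label{top}
\tau_1\cdots\tau_n\Big(F_n(w_1,\dots,w_n)+\sigma\sum_iF_n(w_1,\dots,w_i',\dots,w_n)\Big).
\end{equation}
The transformations of Lemma \ref{super} add to $T(u)$ a term $\LL_\xi T(u)$, which vanishes because $\tau_i^2=0$. Thus (\ref{top}) is valid for every superposition that is a solution and has these initial terms.

Let $\mathcal W=\{1,\dots,n\}$, and let $\mathcal Z$ index those arguments $z_a$ that belong to $V_+$. For $a\in\mathcal Z$, put $\eps_a=z_a$ and $k_a=0$. Define
$$\begin{array}{c}
s_{ij}=k_{i+}\cdot k_{j+},\quad a_{ij}=\eps_i\cdot k_{j+},\quad b_{ij}=\eps_i\cdot\eps_j,\vspace*{2mm}\\
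\alpha_i=\lambda\cdot k_{i+},\quad\beta_i=\lambda\cdot\eps_i,\quad y_i=q\cdot\eps_i,
\end{array}$$
where $\lambda\ee^q$ is a chiral Killing field with $\gamma(q,k_i)=0$. Since $T$ and $Q$ consist of contractions, $F=F_n$ is a multilinear polynomial in the $a_{ij},b_{ij}$. Its coefficients are rational in the $s_{ij}$ and polynomial in the remaining scalar products of $V_-$.

At most $2n+r+2$ vectors occur in each of $V_\pm$, and every complex symmetric matrix of size at most $m$ is a Gram matrix in $\CC^m$. Therefore all these scalar products are independent variables, apart from their symmetries and the relations
$$s_{ii}=a_{ii}=0,\qquad k_{i-}\cdot k_{j-}=s_{ij},\qquad\bar\eps_i\cdot k_{i-}=0,\qquad\alpha_a=0\ \ (a\in\mathcal Z).$$
We shall derive two identities in these variables.

If $\eps_i=k_{i+}$, then $w_i=\delta^0_\xi$ for $\xi=-\bar\eps_i\ee^{k_i}$. Start from the solution defined by the other $n-1$ waves, on which $T=0$, and apply the gauge transformation with the parameter $\tau_i\xi$. The result has the initial terms $\tau_jw_j$, and still $T=0$. Hence
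\begin{equation}\label{gaugeF}
\sum_{j\neq i}(s_{ij}D_{ij}+a_{ji}C_{ij})F=0\qquad(i\in\mathcal W).
\end{equation}

Next, apply the transformation with the parameter $\sigma\lambda\ee^q$ to the solution with the initial terms $\tau_iw_i$. By (\ref{chiral}), the result is a superposition. Its new initial terms are $\sigma\tau_iw_i'$, where $w'_i$ has the momentum $k_i+q$, the same $\bar\eps_i$, and
$$\eps_i'=\alpha_i\eps_i+\beta_iq-y_i\lambda.$$
This is a wave, since $\eps_i'\cdot(k_{i+}+q)=0$. On the other hand, $T(u)$ changes by $\sigma\LL_{\lambda\ee^q}T(u)$, which is computed by (\ref{Lexp}). For $a\in\mathcal Z$ we have $\Lambda_{q,\lambda}z_a=\eps'_a$, with $\eps'_a$ given by the same formula. The substitution $k_i\mapsto k_i+q$ fixes the $s_{jl}$ and acts on $F$ as $\exp Y_i$, where $Y_i=\sum_ly_lD_{li}$. Comparison with (\ref{top}) therefore gives
\begin{equation}\label{ward}
\sum_{i\in\mathcal I}\exp(Y_i)\Big(\alpha_iF-y_i\sum_j\alpha_jD_{ij}F+\sum_j(\beta_iy_j-y_i\beta_j)C_{ij}F\Big)=\sum_{i}\alpha_iF.
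\end{equation}
Take the part of (\ref{ward}) that is quadratic in the $y$'s. The coefficients of $\alpha_i$ and of $\beta_i$ give
$$\tfrac12Y_i^2F-\sum_jy_jY_jD_{ji}F=0,\qquad\sum_jy_j(Y_i-Y_j)C_{ij}F=0.$$
The coefficients of $y_jy_l$ in these equations are (\ref{N1}) and (\ref{N2}). (For $i\in\mathcal Z$, relation (\ref{N1}) is trivial.)

Suppose that $F\neq0$, and take its homogeneous part of lowest degree in the $b_{ij}$. This part satisfies (\ref{N1}) and (\ref{N2}), which are homogeneous. It also satisfies (\ref{G}), because the first operator in (\ref{gaugeF}) preserves the degree in the $b_{ij}$ and the second one lowers it. This contradicts Lemma \ref{graphs}.\end{proof}

\section{Curvature invariants and actions}
We now pass from waves to arbitrary solutions.

\begin{theorem}\label{main} Let $T$ be a natural tensor of rank $r$ and weight $N\geq1$ in dimension $m$, for any signature of $g$.

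a) If $m\geq2N+r+2$, then $T$ vanishes on every solution.

b) If $m\geq N+r+2$, then $T$ vanishes on every Ricci-flat metric (with $B=0$ and $\phi$ constant).\end{theorem}
\begin{proof} Suppose that $T(0)\neq0$ for some solution. We add a constant to $\psi$ and take $\Phi_0=\Phi(0)$, so that the solution $u$ satisfies $u(0)=0$. In case b), we may also assume that the first derivatives of $u$ vanish at $0$. Indeed, normal coordinates are reached by a change $x\mapsto x+O(|x|^2)$, and the jets of such changes form a connected group generated by gauge transformations.

Let $\mathcal J$ be the space of the jets at $0$, of order $N'=\max(N,2)$, of complex valued pairs $(h,\psi)$ in the variables $x^i$. Then $T$ and $E$ are analytic near $0\in\mathcal J$, the values of $E$ being jets of order $N'-2$. Choose a linear map $G$ that raises the degree of homogeneous polynomials by two and satisfies $E^0GE^0=E^0$. The Kuranishi map
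$$\chi(v)=v+GQ(v)$$
is tangent to the identity at $0$, and it does not change the $1$-jet. If $E(v)=0$, then $\chi(v)=v-GE^0v\in\ker E^0$. Let $P$ be the restriction of $T\circ\chi^{-1}$ to $\ker E^0$. It is a convergent power series, and
\begin{equation}\label{TP} T(v)=P(\chi(v))\quad{\rm if}\quad E(v)=0.\end{equation}

The map $\chi$ commutes with the rescaling $v(x)\mapsto v(tx)$. Thus, if the derivatives of order $j$ are given the weight $j$, every monomial of $P$ has the weight $N$. The jets of the solutions $u(tx)$ tend to $0$ as $t\to0$, and $T$ does not vanish on them for $t\neq0$. By (\ref{TP}), $P$ has a monomial that contains only variables of weight at least $1$ in case a), and at least $2$ in case b). Hence, if $P_n$ is the non zero homogeneous part of $P$ of lowest degree, we have $1\leq n\leq N$ in case a) and $1\leq n\leq N/2$ in case b). In both cases, $m\geq2n+r+2$.

We show that the polarization of $P_n$ vanishes on all $v_1,\dots,v_n\in\ker E^0$, which is a contradiction. By Lemma \ref{span} of the Appendix, we may assume that each $v_i$ is the jet either of a wave with momentum in $K_\CC$ or of a gauge variation $\delta^0_{\xi_i}$. By the same lemma and continuity, we may assume that the waves form an admissible system. Take the solution (\ref{rec}) defined by these waves. By Proposition \ref{ff}, $T$ vanishes on it. Apply successively the gauge transformations with the parameters $\tau_i\xi_i$, for the remaining indices $i$. We obtain an $A$-valued solution $v$ such that $T(v)=0$ and
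$$\chi(v)=\textstyle\sum_i\tau_iv_i+\mbox{terms of higher degree in the }\tau_i.$$
The coefficient of $\tau_1\cdots\tau_n$ in (\ref{TP}) is the polarization of $P_n$ on $v_1,\dots,v_n$, and it is zero.\end{proof}

\begin{corol}\label{univ} A universal tensor of positive weight vanishes on every solution, in every dimension.\end{corol}
\begin{proof} The product of a solution with a constant field in $j$ further dimensions is a solution. Evaluate the tensor on it, with arguments in the original space $V$. The new directions contribute only through closed chains of contractions of $\gamma$ and of the undifferentiated $\HH$, and each such chain gives $2(m+j)$ or $0$. Thus the result is a polynomial in $j$. By Theorem \ref{main}, it vanishes for large $j$, hence also for $j=0$.\end{proof}

An action $\int\ee^{-2\psi}U$, where $U$ is a contraction formula of rank $0$, is called {\it invariant} if $\delta_\xi(\ee^{-2\psi}U)$ is always a divergence. We do not assume that $U$ itself is natural.

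\begin{corol}\label{actions} Let $U$ have weight $N\geq1$, and suppose that its action is invariant in every dimension, or in a given dimension $m\geq2N+4$. Then every solution is a critical point of this action. Moreover, $\ee^{-2\psi}U$ differs by a divergence from $\ee^{-2\psi}U'$, where $U'$ is a natural scalar that vanishes on every solution.\end{corol}
\begin{proof} The Euler--Lagrange expressions with respect to $\psi$ and $\HH$, multiplied by $\ee^{2\psi}$, are contraction formulas of weight $N$ and of ranks $0$ and $2$. Since the action is invariant, they are natural. By Theorem \ref{main} or Corollary \ref{univ}, they vanish on the solutions. Finally, $U$ contains $\psi$ only through its derivatives, so the Euler--Lagrange expression with respect to $\psi$ is $-2\ee^{-2\psi}U$ plus a divergence.\end{proof}

\begin{example}{\rm No universal tensor reduces to the Riemann tensor on Ricci-flat metrics, and none reduces to a polynomial curvature invariant that is non zero on one of them. In dimension $10$, part b) of Theorem \ref{main} shows that every natural scalar of weight $1\leq N\leq8$ vanishes on Ricci-flat metrics, even if its naturality depends on identities special to that dimension.}\end{example}

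\section{Wronskians and a canonical connection}
In this section, $m$ is fixed. For constant vectors $\kappa=(\kappa_1,\dots,\kappa_m)$, put $\Delta(\kappa)=\det\HH(\kappa_i,\kappa_j)$. If $\kappa_i=dx^i$, this is $\Delta=\det(g^{ij})$.

\begin{defin}{\rm A tensor $S$ attached to the fields is {\it polarized}, with a pole of order at most $p$, if $S=F(\kappa)/\Delta(\kappa)^p$ for every basis $\kappa$ of $K$. Here $F$ is a contraction formula in which the $\kappa_i$ are allowed as additional factors.}\end{defin}

Sums, products, contractions and partial derivatives of polarized tensors are polarized. If $(g_{ij})$ is the inverse of the matrix $\HH(\kappa_i,\kappa_j)$, then
\begin{equation}\label{gJ}
\bar g=\sum g_{ij}\,\kappa_i\otimes\kappa_j,\qquad JZ=Z-2\sum g_{ij}\HH(\kappa_j,Z)\kappa_i
\end{equation}
are polarized. The first is the metric $g$, seen as a tensor on $V$. The second is the reflection that equals $-Id$ on $K$ and $Id$ on $\Phi K$. Since $\HH$ restricts to $g^{-1}$ on $K$, the Riemann tensor $Rm$ of $g$, its covariant derivatives and their $g$-contractions are polarized too.

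Let $\nu\geq1$ and put
$$n=\binom{m+\nu}{m},\qquad w=\sum_{|\alpha|\leq\nu}\alpha_1=\frac{n\nu}{m+1},$$
where $\alpha$ is a multi-index. For functions $f_1,\dots,f_n$ of the $x^i$, consider the Wronskian
$$W(f)=\det(\partial^\alpha f_j)_{|\alpha|\leq\nu,\ 1\leq j\leq n}.$$
Multiplication by a function and changes of coordinates act on $\nu$-jets by block triangular matrices. It follows that $W(cf)=c^nW(f)$ for every function $c$, and that a change of coordinates multiplies $W$ by the $w$-th power of the Jacobian.

\begin{prop}\label{wr} Let $f_1,\dots,f_n$ be homogeneous polynomial scalar curvature invariants of $g$, with poles of order at most $p$, and let $\nu>2(m+1)p$. Then
$$\Theta=\Delta^wW(f)^2$$
is a natural scalar. For every polarized tensor $S$ and every sufficiently large $j$, $\Theta^jS$ is given by a contraction formula.\end{prop}
\begin{proof} The function $\Theta$ does not depend on the coordinates $x^i$ or on $B$, so $\delta_\xi\Theta=\xi(\Theta)$. It remains to find the contraction formulas. Write $f_l=F_l(\kappa)/\Delta(\kappa)^p$ and $S=F'(\kappa)/\Delta(\kappa)^{p'}$. By hypothesis, $w>2pn$. Take $j\geq1$ such that $j(w-2pn)\geq p'$; for $S=1$ we may take $j=1$.

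Let $v=(v_1,\dots,v_m)$ be further constant vectors, and let $W_v$ be the Wronskian formed with the derivatives $\partial_{v_1},\dots,\partial_{v_m}$. Then
$$Z(\kappa,v)=\Delta(\kappa)^{j(w-2pn)-p'}\,W_v\big(F_1(\kappa),\dots,F_n(\kappa)\big)^{2j}F'(\kappa)$$
is a contraction formula with the additional factors $\kappa_i,v_i$. On a field, it depends on the $v_i$ only modulo $K$. The two properties of the Wronskian give
\begin{equation}\label{Z}
Z(\kappa,v)=\det\big(\gamma(\kappa_i,v_l)\big)^{M}\,\Theta^jS,\qquad M=2wj,
\end{equation}
if $\kappa$ is a basis of $K$. By continuity, this holds for all $\kappa\in K^m$.

Apply to $Z$ the operator $\prod_i\gamma(\partial/\partial\kappa_i,\partial/\partial v_i)^M$, and then put $\kappa=v=0$. The result is a contraction formula in the field alone. To evaluate it, let $A_{il}$ be the components of $\kappa_i$ along $dx^l$, and $C_{il}$ those of $v_i$ along $\partial/\partial x^l$. Since $Z$ does not depend on the other components of $v$, the operator reduces to
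$$\prod_i\Big(\sum_l\frac{\partial^2}{\partial A_{il}\,\partial C_{il}}\Big)^M.$$
This differentiates $\kappa$ only along $K$, so (\ref{Z}) applies, with the determinant equal to $\det A\det C$. The result is $\Theta^jS$ multiplied by a combination, with positive coefficients, of the squares of the coefficients of the polynomial $(\det A)^M$. This constant is not zero.\end{proof}

To show that $\Theta$ can be non trivial, we use the theorem that the equation $Ric=0$ is involutive in any dimension and signature \cite[Theorem 1]{K}. Accordingly, for $m\geq4$, its prolongation of any order $l$ is a manifold, whose points are jets of analytic solutions by the Cartan--K\"ahler theorem. The dimension of this manifold over a point is the sum of the dimensions of the symbol spaces of order at most $l$. This sum is also the dimension of the space of $l$-jets that satisfy the equation linearized at a flat metric $g_0$. Hence {\it every such jet is tangent at $g_0$ to a curve of jets of Ricci-flat metrics}.

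\begin{theorem}\label{exotic} For every $m\geq4$ and every signature, the data of Proposition \ref{wr} can be chosen so that the natural scalar $\Theta$, of positive weight, is non zero on some Ricci-flat metric.\end{theorem}
\begin{proof} For $0\leq l\leq8m^2$, let $I_l$ be the complete contraction of $\nabla^lRm$ with itself, where $\nabla$ is the Levi-Civita connection of $g$. Let $p_0$ be a common bound for the orders of their poles. Choose an integer $\ell\geq2$ and put
$$\nu=\ell^2,\qquad p=(m+1)\ell p_0,\qquad{\rm with}\quad\ell>2(m+1)^2p_0.$$
Then $\nu>2(m+1)p$, so any monomials of degree at most $(m+1)\ell$ in the $I_l$ may serve as the $f_j$.

In this proof, the dot denotes the complexified flat metric $g_0$. If $g_t=g_0+t\dot g+O(t^2)$, then $I_l(g_t)=t^2I_l^{(2)}(\dot g)+O(t^3)$, where $I_l^{(2)}$ is quadratic. We first construct a convenient complex solution $\dot g$ of the linearized equation.

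Choose a basis $\theta_1,\dots,\theta_m$ of $\CC^m$ such that the $2m$ vectors $\theta\in\{\theta_i,\ell\theta_i\}$ have distinct, non zero squares. Write each of them as $\theta=k+k'$, where
$$k=\tfrac12\theta+\eta,\quad k'=\tfrac12\theta-\eta,\quad\eta\cdot\theta=0,\quad\eta\cdot\eta=-\tfrac14\theta\cdot\theta.$$
Then $k,k'$ are null and $k\cdot k'=\frac12\theta\cdot\theta$. The vector $\eta$ ranges over an irreducible quadric that affinely spans $\theta^\perp$, and two such hyperplanes are never orthogonal. Thus the product of two null vectors that come from different $\theta$'s is a non constant function of the $\eta$'s. We choose the $\eta$'s so that none of these products equals one of the numbers $\frac12\theta\cdot\theta$. Since $m\geq4$, for each $\theta$ there are null vectors $\eps,\eps'$, orthogonal to $k,k'$, with $\eps\cdot\eps'=1$.

We now have $4m$ pairs $(k_a,\eps_a)$, and $\dot g=\sum_a\eps_a\otimes\eps_a\exp(k_a\cdot x)$ solves the linearized equation. Its linearized curvature is a constant multiple of $\sum_a(k_a\wedge\eps_a)^{\otimes2}\exp(k_a\cdot x)$. Hence, up to a non zero constant,
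$$I_l^{(2)}(\dot g)=\sum_{a<b}(k_a\cdot k_b)^l\big[(k_a\cdot k_b)(\eps_a\cdot\eps_b)-(k_a\cdot\eps_b)(k_b\cdot\eps_a)\big]^2\exp((k_a+k_b)\cdot x).$$
There are fewer than $8m^2$ terms. In the term that belongs to $\theta$, the bracket is not zero, and the value of $k_a\cdot k_b$ occurs in no other term. By Lagrange interpolation, each of the functions
$$\exp y_i,\quad\exp(\ell y_i),\qquad y_i=\theta_i\cdot x,$$
is a linear combination of the $I_l^{(2)}(\dot g)$, $l\leq8m^2$.

If $|\alpha|\leq\ell^2$, division of the $\alpha_i$ by $\ell$ shows that $\exp(\sum\alpha_iy_i)$ is a product of at most $(m+1)\ell$ of these functions. Such exponentials span the polynomials of degree at most $\nu$ in the local coordinates $\exp y_i-1$, so their $\nu$-jets span the space of all $\nu$-jets. Therefore there are $n$ monomials $f_j$ in the $I_l$, of degrees $d_j\leq(m+1)\ell$, whose values $f_j^{(2)}(\dot g)$ on the $I_l^{(2)}(\dot g)$ have a non zero Wronskian at $0$.

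This Wronskian is a polynomial in a finite jet of $\dot g$. Hence it is also non zero for some real jet that satisfies the linearized equation. Let $g_t$ be a curve of jets of Ricci-flat metrics tangent to this jet. Then
$$W(f(g_t))=t^{2\sum d_j}\big(W(f^{(2)}(\dot g))+O(t)\big),$$
which is not zero for small $t\neq0$. Finally, $\Theta$ has positive weight, since $W$ contains derivatives.\end{proof}

From now on, $\Theta$ is the scalar of Theorem \ref{exotic}.

\begin{corol}\label{riem} For $m\geq4$ and large $j$, $\Theta^jRm$ is a natural tensor, which is non zero on some Ricci-flat metric. The action $\int\ee^{-2\psi}\Theta$ is invariant, and some Ricci-flat metric is not a critical point of it.\end{corol}
\begin{proof} The tensor $Rm$ is polarized. It is gauge covariant because, on strongly foliated tensors with all their indices in $K$, $\LL_\xi$ is the ordinary Lie derivative along the projection of $\xi$ to the variables $x^i$. Thus Proposition \ref{wr} applies, and $Rm$ cannot vanish near a point where $\Theta\neq0$. Since $\Theta$ depends only on $g$, the variation of the action with respect to $\psi$ is $-2\ee^{-2\psi}\Theta$.\end{proof}

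Recall that a connection on $TV$ is {\it double-metric} if it preserves $\gamma$ and $\HH$ \cite{V}. Its Gualtieri torsion is the $3$-form
$$\mathcal T(X,Y,Z)=\gamma(\nabla_XY-\nabla_YX-X\bigstar Y,Z)+\gamma(\nabla_ZX,Y).$$
It is {\it compatible with the dilaton} if ${\rm tr}\,\nabla Y=\ee^{2\psi}{\rm div}(\ee^{-2\psi}Y)$ for all $Y$.

\begin{theorem}\label{conn} For $m\geq4$, every field has a gauge covariant, double-metric connection $\nabla^0+\Gamma$, with vanishing Gualtieri torsion and compatible with the dilaton, such that $\Theta^j\Gamma$ is given by a contraction formula for some $j$. Thus, where $\Theta\neq0$, $\Gamma$ is an $O(m,m)$-equivariant rational function of the jet of $(\HH,\psi)$, with a gauge invariant denominator.\end{theorem}
\begin{proof} The construction of the connection follows \cite{G,GF,CMMS}; what we have to check is that it is polarized. The reflection $J$ of (\ref{gJ}) interchanges $S_+$ and $S_-$, and $JX-X\in K$. For strongly foliated $X,Y$, put
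$$\nabla'_XY=\sum_\pm\big((X_\mp+JX_\pm)\bigstar Y_\pm\big)_\pm,$$
where the indices now denote the projections to $S_\pm$. The vector $X_\mp+JX_\pm$ lies in $S_\mp$, and it acts as $X$ on functions of the $x^i$. It follows from the definition of $\bigstar$ that $\nabla'-\nabla^0$ is bilinear over such functions. Hence it defines a strongly foliated tensor, which is polarized. The connection $\nabla'$ preserves $S_\pm$, and it preserves $\gamma$ because $\LL_\xi\gamma=0$.

The torsion $\mathcal T'$ of $\nabla'$ vanishes if one argument is in $S_\mp$ and the other two are in $S_\pm$. Therefore
$$\gamma(\nabla''_XY,Z)=\gamma(\nabla'_XY,Z)-\tfrac13\mathcal T'(X,Y,Z)$$
defines a double-metric connection with vanishing torsion. Define the vector field $v$ by $\gamma(v,Y)={\rm tr}\,\nabla''Y-\ee^{2\psi}{\rm div}(\ee^{-2\psi}Y)$, and put
$$\nabla_XY=\nabla''_XY+\frac1{m-1}\sum_\pm\big(\gamma(X_\pm,Y)v_\pm-\gamma(v_\pm,Y)X_\pm\big).$$
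The added term preserves $S_\pm$ and $\gamma$, does not change the torsion, and has the trace $-\gamma(v,Y)$ in $X$. Thus $\nabla$ has the required geometric properties, and $\Gamma=\nabla-\nabla^0$ is polarized.

The construction uses only $\gamma,\Phi,\psi,K$ and $\bigstar$. For strongly foliated $\xi$, the operator $\LL_\xi$ preserves $\gamma$ and $K$, and is a derivation of $\bigstar$ on strongly foliated vector fields \cite[Section 3]{V}. Hence $\nabla$ is gauge covariant. The last assertion follows from Proposition \ref{wr}.\end{proof}

The connection of Theorem \ref{conn} satisfies the four conditions of \cite[Section 2.2]{HZ1}. Its scalar curvature in the sense of that paper therefore gives the action (\ref{action}). By Proposition \ref{noconn}, the singularity of its formula at the constant fields cannot be avoided.

\begin{rem}{\rm The condition $m\geq4$ of Theorem \ref{exotic} is necessary, since Ricci-flat metrics of lower dimension are flat. Let $N(m)$ be the least positive weight of a natural scalar that is non zero on some Ricci-flat metric. Theorems \ref{main} and \ref{exotic} give $m-1\leq N(m)<\infty$ for $m\geq4$. The weight of our $\Theta$ is much larger than $m$, and we do not know the growth of $N(m)$.}\end{rem}

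\section{Appendix: The linearized equations}
We keep the notation of the proof of Theorem \ref{main}. In particular, $\Phi_0$ is the value of a real field, so that $K_\CC\cap V_\pm=0$.

\begin{lemma}\label{span} For $m\geq4$, the space $\ker E^0\subset\mathcal J$ is spanned by the jets of the waves with momentum in $K_\CC$ and of the variations $\delta^0_\xi$, where $\xi$ is polynomial in the $x^i$. Among the systems of such waves, the admissible ones are dense.\end{lemma}
\begin{proof} The space $K_\CC$ is the graph of an isometry $V_+\to V_-$. We use it to identify both spaces with $\CC^m$, so that $k_+=k_-$ for $k\in K_\CC$. In suitable linear coordinates, (\ref{lingauge}) becomes
$$\delta h_{ab}=\partial_b\lambda_a+\partial_a\bar\lambda_b,\qquad\delta\psi=-\tfrac12(\partial^a\lambda_a+\partial^a\bar\lambda_a),$$
and $E^0$ is obtained from (\ref{lin}) by replacing $k_\pm$ with $\partial$. The elements of $\ker E^0$ are polynomial solutions of $E^0u=0$.

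By a polynomial gauge variation, we first make $\psi=0$. The second component of (\ref{lin}) then says that $f_a=\partial^bh_{ab}$ and $\bar f_b=\partial^ah_{ab}$ are divergence free. A divergence free polynomial vector field is the divergence of a polynomial bivector field, and $\Box=\partial^a\partial_a$ is surjective on polynomials. Hence there are divergence free $\lambda,\bar\lambda$ such that $\Box\lambda=-f$ and $\Box\bar\lambda=-\bar f$. After the corresponding variation, we have
\begin{equation}\label{TT}
\psi=0,\qquad\partial^bh_{ab}=\partial^ah_{ab}=0,\qquad\Box h_{ab}=0.
\end{equation}

Consider the variety of the triples $(k,\eps,\bar\eps)$ with $k\cdot k=k\cdot\eps=k\cdot\bar\eps=0$. Its part $k\neq0$ is irreducible of dimension $3m-3$, and the three differentials are independent there. Its part $k=0$ has the dimension $2m<3m-3$. Thus the three equations define an irreducible, generically reduced complete intersection, and they generate a prime ideal.

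Suppose that a functional $h\mapsto(P^{ab}(\partial)h_{ab})(0)$ vanishes on all the waves. Then $P^{ab}(k)\eps_a\bar\eps_b$ belongs to this ideal, whence
$$P^{ab}=(k\cdot k)P_1^{ab}+k^aP_2^b+P_3^ak^b$$
with polynomial $P_1,P_2,P_3$. Therefore the functional vanishes on all the solutions of (\ref{TT}). This proves the first assertion. The second one follows from the irreducibility, since the functions $s(\sum_{i\in I}k_i)$, $|I|\geq2$, do not vanish identically.\end{proof}

\end{document}
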